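\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{Lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{define}[thm]{Definition}
\numberwithin{equation}{section}
\let\div\undefined
\DeclareMathOperator{\div}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title{The sharp gap for strong solutions of double phase\\ parabolic equations with variable growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how far apart the exponents of the equation
\[
u_t-\div\left(|\nabla u|^{p(z)-2}\nabla u+a(z)|\nabla u|^{q(z)-2}\nabla u\right)=f(z)
\]
may be if the Dirichlet problem in $\Omega\times(0,T)$, $\Omega\subset\mathbb R^N$, is to have a strong solution for all Lipschitz coefficients $a\ge0$ and all data in the natural class. For Lipschitz exponents $p\le q$, existence was known when $q-p<\frac2{N+2}$. We prove existence, uniqueness and global higher integrability of the gradient when $q-p<G(\min p)$, with an explicit function $G>\frac{2}{N+2}$. For example, $G(2)=\frac4{N+2}$ and $G(N)=1$. The function $G$ is optimal in every dimension $N\ge2$ and for every $p>\frac{2N}{N+2}$: for any constant exponents with $q-p>G(p)$ we construct a problem without a strong solution. For $p>N$ the obstruction is the blow-up of the energy in finite time from smooth initial data.
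\end{abstract}

\section{Introduction}
Given a bounded domain $\Omega\subset\mathbb R^N$, $N\ge2$, and $0<T<\infty$, write $z=(x,t)$ for the points of $Q_T=\Omega\times(0,T)$. The subject of this paper is the problem
\begin{equation}\label{main}
\begin{cases}
u_t-\div\left(|\nabla u|^{p(z)-2}\nabla u+a(z)|\nabla u|^{q(z)-2}\nabla u\right)=F(z,u)&\text{in }Q_T,\\
u=0\ \text{ on }\partial\Omega\times(0,T),\qquad u(\cdot,0)=u_0\ \text{ in }\Omega,
\end{cases}
\end{equation}
where $F(z,u)=f(z)+b(z)|u|^{\sigma(z)-2}u$, $p\le q$, and the Lipschitz coefficient $a\ge0$ may vanish on an arbitrary closed set.

\subsection{Previous work}
In the stationary theory with constant exponents and $a\in C^{0,\alpha}$, the role of the gap $q-p$ is well understood. Zhikov's example \cite{Zh} and its developments \cite{ELM,FMM,BDS} exhibit irregular minimizers for large gaps, while bounded minimizers are regular if $q\le p+\alpha$ \cite{CM}. The sharp condition for the density of smooth functions is $q-p\le\alpha\max\{1,\frac{p-1}{N-1}\}$, see \cite{BDS,BGS,HO}.

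Strong solutions of \eqref{main} were constructed by Arora and Shmarev \cite[Theorems 3.1, 3.2]{AS1} for
\[
p^-:=\min p>\frac{2N}{N+2},\qquad \max(q-p)<\frac{2p^-}{p^-(N+2)+2N}.
\]
In \cite{AS2} they relaxed the second condition to
\begin{equation}\label{old}
\max|q-p|<\frac2{N+2}
\end{equation}
and proved second-order regularity and the inclusion $|\nabla u|^{p+\delta}\in L^1(Q_T)$ for $\delta<\frac4{N+2}$. Their recent papers \cite{AS3,AS4} add Calder\'on--Zygmund estimates, still under \eqref{old}. The papers \cite{AS2,AS3,AS4} also cover unordered exponents, and \cite{AS3,AS4} cover Sobolev coefficients. We do not consider these extensions.

A parallel line of research concerns the interior regularity of a given solution when the exponents are constant. For $p\ge2$, higher integrability of the gradient holds if $q\le p+\frac{2\alpha}{N+2}$ \cite{KKM}. The bound becomes $q\le p+\alpha$ for bounded solutions \cite{KO,CGK}, and $q\le p+\frac{m\alpha}{N+m}$ under a uniform in time $L^m$ assumption \cite{KO}. H\"older continuous solutions are treated in \cite{Oh,SS2}, and Lipschitz estimates in \cite{SS1}.

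\subsection{Description of results}
We show that the threshold for the existence of strong solutions is
\begin{equation}\label{G}
G(p)=\begin{cases}
\dfrac2N,&1<p<2,\\[2mm]
\dfrac{p(N+2)-2N}{p(N+1)-N},&2\le p\le N,\\[3mm]
\text{the positive root $d$ of }\Pi_p(d)=0,&p>N,
\end{cases}
\end{equation}
where, with $Q=p+d-1$,
\begin{equation}\label{Pi}
\Pi_p(d)=Nd^2+\big((N-1)(p-1)-N\big)d-(p-1)^2=d(Q-N)-Q(Q-Nd).
\end{equation}
A strong solution exists if $\max(q-p)<G(p^-)$, and it may fail to exist for any constant exponents with $p>\frac{2N}{N+2}$ and $q-p>G(p)$.

For $2\le p<N$ we have $G(p)=\frac{p^*-2}{p^*-1}>\frac pN$, where $p^*=\frac{Np}{N-p}$. For $p>N$ we have $\Pi_p(1)=(p-1)(N-p)<0$ and $\Pi_p(\frac pN)=\frac{p-N}N>0$, so that
\begin{equation}\label{Gbounds}
1<G(p)<p/N\qquad(p>N).
\end{equation}

As in \cite{AS3,AS4}, we approximate by classical solutions and test the equation with an operator of $r$-Laplace type. The gain comes from two new estimates. For $p^-\le N$ we use an interpolation inequality whose remainder is the dissipation of $\int|u|^m$, and we allow $r<2$. For $p^->N$ we use an elliptic estimate on balls whose radii are adapted to $f-u_t$. The counterexamples borrow the geometry of cones over Cantor sets from \cite{FMM,BDS}. We combine it with concentrating initial data if $p\le N$, and with a coefficient that successively connects a chain of shrinking regions if $p>N$.

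\section{The function spaces}
For a Lipschitz exponent $q$ on $\overline Q_T$ let $q^-=\min q>1$ and $q^+=\max q$. The space $L^{q(\cdot)}(Q_T)$ consists of the measurable functions with $\int_{Q_T}|v|^{q(z)}dz<\infty$ and carries the Luxemburg norm. We set
\[
\mathcal W_{q(\cdot)}(Q_T)=\big\{v\in L^2(Q_T):\ v(\cdot,t)\in W_0^{1,1}(\Omega)\text{ for a.e. }t,\ \ |\nabla v|\in L^{q(\cdot)}(Q_T)\big\},
\]
with the norm $\|v\|_{2,Q_T}+\|\nabla v\|_{q(\cdot),Q_T}$. If $\partial\Omega$ is Lipschitz, then $C_c^\infty(Q_T)$ is dense in this space \cite[Theorem 4.7]{DNR}.

\section{Assumptions and main results}
We assume throughout that $\partial\Omega\in C^3$ and
\begin{equation}\label{ass}
\begin{gathered}
p,q,a\in C^{0,1}(\overline Q_T),\qquad a\ge0,\qquad 1<p^-\le p(z)\le q(z),\\
u_0\in W_0^{1,2}(\Omega),\qquad \int_\Omega\left(|\nabla u_0|^{p(x,0)}+a(x,0)|\nabla u_0|^{q(x,0)}\right)dx<\infty .
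\end{gathered}
\end{equation}
The gap is denoted by $d_0=\max_{\overline Q_T}(q-p)$.

\begin{define}
A function $u\in\mathcal W_{q(\cdot)}(Q_T)$ is a \textbf{solution} of \eqref{main} if $u_t,F(\cdot,u)\in L^2(Q_T)$, $u(\cdot,0)=u_0$, and for all $\psi\in\mathcal W_{q(\cdot)}(Q_T)$
\begin{equation}\label{def}
\int_{Q_T}\left(u_t\psi+(|\nabla u|^{p-2}+a|\nabla u|^{q-2})\nabla u\cdot\nabla\psi\right)dz=\int_{Q_T}F(z,u)\psi\,dz .
\end{equation}
It is a \textbf{strong solution} if, in addition, $|\nabla u|^{\max\{2,p\}}\in L^\infty(0,T;L^1(\Omega))$.
\end{define}
By the density of smooth functions, this notion of strong solution is that of \cite[Definition 3.1]{AS1}.

\begin{thm}\label{T1}
Let \eqref{ass} hold and $b\equiv0$. Let $f\in L^2(Q_T)$ if $p^-\ge2$, and $f\in L^2(0,T;W_0^{1,2}(\Omega))$ if $p^-<2$. If
\[
d_0<G(p^-),
\]
then problem \eqref{main} has a unique strong solution, and
\begin{equation}\label{est}
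\|u_t\|_{2,Q_T}^2+\esssup_{(0,T)}\int_\Omega\left(|\nabla u|^2+|\nabla u|^{p}+a|\nabla u|^{q}\right)dx+\int_{Q_T}|\nabla u|^{p+\delta}dz\le C
\end{equation}
for every $0<\delta<G(p^-)$ if $p^-\ge2$, and for every $0<\delta<\frac4N$ if $p^-<2$. The constant depends only on $\delta,d_0,p^-,\Omega,T$, the $C^{0,1}$-norms of $p,q,a$, and bounds for the assumed norms and integrals of $u_0$ and $f$.

For $N\ge3$ the equality $d_0=G(p^-)$ is also admissible if $p^-<2$, or if $2\le p^-<N$ and $q$ does not depend on $t$.
\end{thm}

\begin{thm}\label{T2}
Let $N\ge2$, and let $p>\frac{2N}{N+2}$ and $q>p+G(p)$ be constants. Let $T>0$, and let $\Omega$ be a smooth bounded domain which coincides with $\{x_N>0\}$ near the origin. Then there exist $a$ and $u_0$ satisfying \eqref{ass} such that problem \eqref{main} with $F\equiv0$ has no strong solution. If $p\le N$, one can take $a$ independent of $t$. If $p>N$, one can take $u_0\in C_c^\infty(\Omega)$.
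\end{thm}

Thus $G(p^-)$ is the best bound in terms of $N$ and $p^-$ in the whole range $p^->\frac{2N}{N+2}$ considered in \cite{AS1}. The cases of equality $d_0=G(p^-)$ not listed in Theorem \ref{T1} are not decided here.

For data of given integrability there are gap conditions independent of the dimension. In particular, $d_0<1$ suffices when $u_0$ and $f$ below are bounded.

\begin{thm}\label{T3}
Let \eqref{ass} hold, $b\equiv0$, $2<m<\infty$, $u_0\in L^m(\Omega)$, and $f\in L^2(0,T;W_0^{1,2}(\Omega))\cap L^1(0,T;L^m(\Omega))$.
\begin{itemize}
\item[\rm(i)] If $d_0\le\frac{m-2}m$, there is a unique strong solution. It satisfies \eqref{est} with $\delta=2-\frac4m$, and $|\nabla u|^{\frac{p-2}2}\nabla u\in L^2(0,T;W^{1,2}(\Omega))^N$.
\item[\rm(ii)] If $d_0<\frac{m-2}{m-1}$, there is a unique solution. It satisfies \eqref{est} with $\delta=\frac{m-2}{m-1}$ and with the term $|\nabla u|^2$ omitted.
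\end{itemize}
\end{thm}

\begin{cor}\label{C}
Let $p^-\ge2$, and let $b,\sigma$ be bounded and measurable, with $2\le\sigma\le1+\frac{p^-}2$. Under the remaining assumptions of Theorem \ref{T1}, problem \eqref{main} has a strong solution satisfying \eqref{est}, with $C$ depending also on $\|b\|_\infty$. It is unique if $b\le0$ or $\sigma\equiv2$.
\end{cor}

Section \ref{aux} contains the inequalities at a fixed time. The approximations are introduced in Section \ref{reg} and estimated in Section \ref{apr}. The existence results are proved in Section \ref{ex}, and Theorem \ref{T2} in Section \ref{opt}.

\medskip
\noindent\textbf{Notation.} We write $X\lesssim Y$ if $X\le CY$ with $C$ depending only on the data and on the fixed exponents, and $X\approx Y$ if $X\lesssim Y\lesssim X$. The Hessian of $v$ is $v_{xx}$. For a ball $B$, $\theta B$ is the concentric ball with radius multiplied by $\theta$. Integrals and norms without a domain are taken over $\Omega$.

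\section{Auxiliary propositions}\label{aux}
In this section $t$ is frozen, $p,q,a$ are smooth, and $q\le p+d$ with a constant $d>0$. The function $v\in C^2(\overline\Omega)$ vanishes on $\partial\Omega$. Fix a constant $\ell\ge q^++2$. For $\epsilon\in(0,1)$ and $\xi\in\mathbb R^N$ put
\[
w=(\epsilon^2+|\xi|^2)^{1/2},\qquad H(x,s)=s^p+as^q+\epsilon s^\ell,\qquad \gamma=w^{-2}H(x,w),\qquad A(x,\xi)=\gamma\xi .
\]
Unless stated otherwise, these are evaluated at $\xi=\nabla v$, and $H$ means $H(x,w)$. No constant depends on $\epsilon$, or on derivatives of $p,q,a$ of order higher than one. The matrix $A_\xi$ is symmetric with eigenvalues $\approx\gamma$, and
\begin{equation}\label{basic}
H\le2\gamma|\nabla v|^2+C\mathbf 1_{\{|\nabla v|<1\}},\qquad |A_x|\lesssim w^{q-1}+(w^{p-1}+aw^{q-1})|\ln w|.
\end{equation}
We also use the weights
\begin{equation}\label{omega}
\omega=\omega(w)=w^k(1+w)^{r-2-k},\qquad 1<r\le2,\quad k\in\{0,\ell\}.
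\end{equation}
They satisfy $\omega\le(1+w)^{r-2}\le1$, and $\omega\approx w^{r-2}$ for $w\ge1$. Since $r-2\le w\omega'/\omega\le\ell$, the matrix $(\omega\xi)_\xi$ is symmetric with eigenvalues $\approx\omega$. Moreover,
\begin{equation}\label{og}
\omega\le\gamma\qquad\text{if }k=\ell\text{ and }p^-\ge2 .
\end{equation}

\begin{Lem}\label{L1}
There are $c,C>0$ such that for every nonnegative $\zeta\in C^1(\overline\Omega)$
\[
c\int\zeta^2\omega\gamma|v_{xx}|^2\le\int\div A\ \div(\zeta^2\omega\nabla v)+C\int\zeta^2(1+w)^{p+2d+r-2}+C\int(\zeta^2+|\nabla\zeta|^2)H .
\]
\end{Lem}
\begin{proof}
The fields $X=A(x,\nabla v)$ and $Y=\zeta^2\omega\nabla v$ belong to $C^1(\overline\Omega)$ and are parallel to the normal $\mathbf n$ on $\partial\Omega$. For such fields two integrations by parts give (cf.\ \cite[Theorem 3.1.1.1]{Gr})
\[
\int\div X\div Y=\int\sum_{i,j}\partial_jX_i\,\partial_iY_j+\int_{\partial\Omega}(X\cdot\mathbf n)(Y\cdot\mathbf n)\div_{\partial\Omega}\mathbf n\,dS .
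\]
The principal part of the sum is $\zeta^2\operatorname{tr}\big(A_\xi v_{xx}(\omega\xi)_\xi v_{xx}\big)\ge c\zeta^2\omega\gamma|v_{xx}|^2$. For any $\eta>0$ its other terms are bounded by
\[
C\zeta^2\omega|A_x||v_{xx}|+C\zeta|\nabla\zeta|\,\omega w(\gamma|v_{xx}|+|A_x|)\le\eta\zeta^2\omega\gamma|v_{xx}|^2+C_\eta\Big(\zeta^2\frac{\omega|A_x|^2}\gamma+|\nabla\zeta|^2H\Big).
\]
By \eqref{basic},
\[
\omega|A_x|^2/\gamma\lesssim\omega\big(w^{2q-p}+(w^p+w^q)\ln^2w\big)\lesssim(1+w)^{p+2d+r-2}.
\]
By the trace inequality in $W^{1,1}(\Omega)$, the modulus of the boundary integral is at most
\[
C\int_{\partial\Omega}\zeta^2\omega H\,dS\lesssim\int(\zeta^2+\zeta|\nabla\zeta|)H+\int\zeta^2\omega\gamma w|v_{xx}|+\int\zeta^2\omega(w^p+w^q)(1+|\ln w|).
\]
Young's inequality in the middle term completes the proof.
\end{proof}

\begin{Lem}\label{L2}
Let $d<1$ and $\kappa>0$. For every $\eta>0$
\[
\int w^{p+\kappa}\le\eta\int_{\{w\ge1\}}w^{p+\kappa-2d-2}|v_{xx}|^2+C_\eta\int|v|^{\frac\kappa{1-d}}w^p+C .
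\]
\end{Lem}
\begin{proof}
Choose smooth nondecreasing functions $\theta,\chi$ such that $\theta(s)=s$ for $|s|\le1$, $\theta'(s)=0$ for $|s|\ge2$, $\chi(s)=0$ for $s\le1$, and $\chi(s)=1$ for $s\ge2$. The field
\[
Z=\eta\,\chi(w)\,\theta\Big(\frac v{\eta w^{1-d}}\Big)w^{p+\kappa-d-1}\nabla v
\]
vanishes on $\partial\Omega$. Since $\theta(s)$ and $s\theta'(s)$ are bounded,
\[
\Big|\div Z-\chi(w)\theta'\Big(\frac v{\eta w^{1-d}}\Big)w^{p+\kappa-2}|\nabla v|^2\Big|\lesssim\eta\left(w^{p+\kappa-d-1}|v_{xx}|+w^{p+\kappa-d}\ln w\right)\mathbf 1_{\{w\ge1\}}.
\]
Integration and the Cauchy inequality give
\[
\int_{\{w\ge2,\ |v|\le\eta w^{1-d}\}}w^{p+\kappa}\lesssim\eta\int w^{p+\kappa}+\eta\int_{\{w\ge1\}}w^{p+\kappa-2d-2}|v_{xx}|^2 .
\]
At the remaining points either $w<2$ or $w^\kappa\le(|v|/\eta)^{\kappa/(1-d)}$. Take $\eta$ small, absorb the first term on the right, and rename $\eta$.
\end{proof}

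\begin{Lem}\label{L3}
Let $p^->N$, $1\le d<G(p^-)$, $|v|\le M$, and $g=-\div A(x,\nabla v)$. For every $\eta>0$
\[
\int w^{p+d}\le\eta\|g\|_2^2+C(\eta,M).
\]
\end{Lem}
\begin{proof}
The function $Q\mapsto Q(Q-Nd)-d(Q-N)$ is convex and nonpositive at $Q=N$. By \eqref{Pi} it is positive at $Q=p^-+d-1$, hence also for all larger $Q$. We can therefore fix $\nu>0$ such that, for all $Q\in[p^-+d-1,\,p^++d-1]$,
\begin{equation}\label{nu}
2\nu\le Q-2,\qquad \nu<Q-Nd,\qquad (Q-\nu)(Q-Nd-\nu)\ge d(Q-N+\nu).
\end{equation}
Extend $v$ and $g$ by zero. Let $K$ be a large constant, to be fixed in Step 3. Given $x_0\in\Omega$, set $Q=p(x_0)+d-1$ and define $L=L(x_0)$ and $B=B_L(x_0)$ by
\begin{equation}\label{stop}
\int_B(K+g^2)=L^{N-2Q}.
\end{equation}
Then $L\le L_0$, where $L_0\to0$ as $K\to\infty$. Until $K$ is fixed, the constants do not depend on it. Integrals of $w$ and $H$ are restricted to $\Omega$.

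\textbf{Step 1: the energy between two levels.} Let $\mathcal H=L^{-Q}+\sup_{B\cap\Omega}H(\cdot,1/L)$. The Lipschitz continuity of $p,q,a$ and the inequalities $q\le p+d$, $d\ge1$ give
\begin{equation}\label{HH}
\mathcal H\lesssim H(x,1/L)+L^{-Q}\lesssim L^{1-d}H(x,1/L),\qquad x\in B\cap\Omega .
\end{equation}
By \eqref{stop}, $\int_B|g|\lesssim L^{N-Q}\le L^N\mathcal H$. Test the equation $-\div A=g$ with $\zeta^\ell v$, where $\zeta$ is a cut-off between $\frac34B$ and $B$. Young's inequality, applied to each of the three terms of $A$, yields $\int_{\frac34B}H\lesssim L^N\mathcal H$.

Let $\mathcal T$ be the projection of $\mathbb R$ onto an interval $[s,s+h]$. As in the theory of equations with $L^1$ data \cite{BG}, test with $\zeta(\mathcal T(v)-\mathcal T(0))$, where now $\zeta$ is a cut-off between $\frac12B$ and $\frac34B$. Since $|A|/L\le H+H(x,1/L)$, we get
\[
\int_{\frac12B\cap\{s<v<s+h\}}\gamma|\nabla v|^2\lesssim hL^N\mathcal H .
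\]
Where $|\nabla v|\ge1/L$, inequality \eqref{HH} shows that
$2\gamma|\nabla v|^2\ge H\ge(wL)^pH(x,1/L)\gtrsim w^pL^Q\mathcal H$. Hence
\begin{equation}\label{level}
\int_{\frac12B\cap\{s<v<s+h,\ |\nabla v|\ge1/L\}}w^p\lesssim hL^{N-Q},\qquad \int_{\frac12B}w^p\lesssim L^{N-Q}.
\end{equation}

\textbf{Step 2: steep segments are short.} Put $\lambda_*=L^{-(Q-\nu)/d}$. By \eqref{nu}, $\lambda_*\ge L^{-2}$. Let $I\subset\overline\Omega$ be a segment parallel to the $x_i$-axis which meets $\frac14B$ and on which $|v_{x_i}|\ge\lambda\ge\lambda_*$. We claim that its length satisfies
\begin{equation}\label{short}
l\le\eta_0\lambda^{-d},\qquad \eta_0=CL_0^{\nu/(N-1)}.
\end{equation}
For small $L_0$ the right-hand side is less than $L/8$. Passing to a subsegment, we may thus assume $l\le L/8$, so that the ball with diameter $I$ lies in $\frac12B$.

The values of $v$ at the ends of $I$ are $s$ and $s+h$ with $h\ge\lambda l$. For small $L_0$ the number $P=\max\{p^-,p(x_0)-\nu\}>N$ does not exceed $p$ on $B\cap\Omega$. Morrey's inequality for $\mathcal T(v)$ and \eqref{level} give
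\[
h^P\lesssim l^{P-N}hL^{N-Q}+(l/L)^P .
\]
The last term is at most $(L_0h)^P$ and can be absorbed. Thus $\lambda^{P-1}l^{N-1}\lesssim L^{N-Q}$, and by \eqref{nu}
\[
(l\lambda^d)^{N-1}\lesssim L^{N-Q}\lambda_*^{-(Q-Nd-\nu)}\le L^\nu .
\]
This proves \eqref{short}.

\textbf{Step 3: the local estimate.} Let $\zeta$ be a cut-off between $\frac18B$ and $\frac14B$. By Rolle's theorem, $v_{x_i}$ has a zero on every chord of $\Omega$ parallel to the $x_i$-axis. Therefore the function
\[
\zeta\lambda^{\frac{p-2}2}\min\{(|v_{x_i}|-\lambda)_+,\lambda\}
\]
vanishes at one end, at least, of each component of $\{|v_{x_i}|>\lambda\}$ on such a chord. The one-dimensional Poincar\'e inequality and \eqref{short} give, for $\lambda\ge\lambda_*$,
\[
\int_{\{|v_{x_i}|\ge2\lambda\}}\zeta^2\lambda^{p+2d}\lesssim\eta_0^2\int_{\{\lambda<|v_{x_i}|<2\lambda\}}\zeta^2w^{p-2}|v_{xx}|^2+\eta_0^2\int_{\{|v_{x_i}|>\lambda\}}\lambda^p(|\nabla\zeta|^2+\zeta^2\ln^2\lambda).
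\]
Sum over $\lambda=2^n\lambda_*$, $n\ge0$, and over $i$. For $W=\int\zeta^2w^{p+2d}$ and $S=\int_{\{w\ge1\}}\zeta^2w^{p-2}|v_{xx}|^2$ we obtain, using \eqref{level} where $w\lesssim\lambda_*$,
\[
W\lesssim\lambda_*^{2d}L^{N-Q}+\eta_0^2\Big(S+W+L^{-2}\int_BH\Big).
\]
Now apply Lemma \ref{L1} with $r=2$, $k=\ell$. Its first term on the right is at most $C\int|g|(\zeta^2\omega|v_{xx}|+\zeta|\nabla\zeta|\omega w)$. By \eqref{og} and Young's inequality,
\[
S\lesssim\int_B(1+g^2)+W+L^{-2}\int_BH .
\]
Fix $K$ so large that $W$ can be absorbed. Then $W\lesssim\lambda_*^{2d}L^{N-Q}+L^{N-2Q}+L^{-2}\int_BH$. Since $w^d\le\lambda_*^d+\lambda_*^{-d}w^{2d}$ and $\lambda_*^d=L^{\nu-Q}$, it follows from \eqref{level} and \eqref{nu} that
\begin{equation}\label{local}
\int_{\frac18B}w^{p+d}\lesssim L^\nu\Big(L^{N-2Q}+\int_BH\Big).
\end{equation}

\textbf{Step 4: summation.} For each $n\ge0$ take a maximal $2^{-n-4}$-separated subset of $\{x_0:2^{-n-1}<L(x_0)\le2^{-n}\}$. The corresponding balls $\frac18B$, over all $n$, cover $\Omega$. For fixed $n$ there are at most $C2^{nN}$ balls $B$, and they have bounded overlap. By \eqref{stop} and \eqref{local},
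\[
\int w^{p+d}\lesssim\sum_{n\ge0}2^{-n\nu}\Big(\min\big\{1+\|g\|_2^2,\ 2^{2n(p^++d)}\big\}+\int H\Big).
\]
Testing with $v$ gives $\int H\lesssim1+\|g\|_2$. It remains to use the first entry of the minimum for large $n$ and the second one for the other $n$.
\end{proof}

\section{Regularized problem}\label{reg}
Assume that $q\le p+d$, where either $0<d<1$, or $p^->N$ and $1\le d\le p^-/N$. By \eqref{Gbounds}, this covers all the existence results.

We first approximate $u_0$ by truncation and mollification, in the spirit of \cite{BGS}. Extend $u_0$ by zero. For small $h>0$ let $v_h$ be the truncation of $u_0$ at the levels $\pm h^{1-1/d}$ if $d<1$, and $v_h=u_0$ otherwise. Take a smooth field $\mathbf e$ with $\mathbf e\cdot\mathbf n\ge2$ on $\partial\Omega$, where $\mathbf n$ is the outer normal, and a standard mollifier $\varrho_h$. Put
\[
u_{0h}(x)=(v_h*\varrho_h)(x+h\mathbf e(x)).
\]
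Then $u_{0h}\in C_c^\infty(\Omega)$ and $u_{0h}\to u_0$ in $L^2(\Omega)$. With $B=B_{Ch}(x)$, the quantities $|u_{0h}(x)|$ and $\lambda=|\nabla u_{0h}(x)|$ are bounded by $C$ times the means of $|u_0|$ and $|\nabla u_0|$ over $B$. Hence the $W^{1,2}$- and $L^m$-norms of $u_{0h}$ are controlled by those of $u_0$.

Moreover, $\lambda\lesssim h^{-1/d}$. This follows from the truncation if $d<1$, and from H\"older's inequality otherwise. Let $p_B,q_B,a_B$ be the infima over $B\cap\Omega$ at $t=0$. If $\lambda\ge1$, then $\lambda^{Ch}\lesssim1$ and $h\lambda^d\lesssim1$. By Jensen's inequality, at $t=0$,
\[
\lambda^{p}+a\lambda^{q}\lesssim\lambda^{p_B}+a_B\lambda^{q_B}\lesssim\frac1{|B|}\int_{B\cap\Omega}\left(1+|\nabla u_0|^p+a|\nabla u_0|^q\right).
\]
So the energies of $u_{0h}$ are bounded. Set $u_{0j}=u_{0h_j}$ with $h_j\to0$.

Next, compose $p,q,a$ with the nearest-point projection onto $\overline Q_T$, which is Lipschitz near $\overline Q_T$, and mollify. This gives smooth $p_j,q_j,a_j$ which converge uniformly and have bounded Lipschitz norms. They satisfy $a_j\ge0$, $p^-\le p_j\le p^+$, $q_j\le q^+$, $0\le q_j-p_j\le d_0$, and $q_j$ is independent of $t$ if $q$ is. Choose the mollification parameters and $\epsilon_j\to0$ so small that the integrals $\int H$ formed with $u_{0j},p_j,q_j,a_j,\epsilon_j$ at $t=0$ stay bounded. Finally, take $f_j\in C_c^\infty(Q_T)$ converging to $f$ in the norms assumed finite.

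Omitting the index $j$, consider the problem
\begin{equation}\label{regp}
u_t-\div A(z,\nabla u)=f\ \text{ in }Q_T,\qquad u=0\ \text{ on }\partial\Omega\times(0,T),\qquad u(\cdot,0)=u_0 .
\end{equation}
For fixed $j$ it has the form $u_t-\sum a_{ik}(z,\nabla u)u_{x_ix_k}+a_0(z,\nabla u)=0$ with smooth coefficients of standard $\ell$-growth. Namely, the eigenvalues of $(a_{ik})$ are comparable to $(1+|\xi|)^{\ell-2}$, and
\[
|\nabla_xa_{ik}|+(1+|\xi|)|\nabla_\xi a_{ik}|\le C_j(1+|\xi|)^{\ell-2},\qquad |a_0|+|\nabla_xa_0|+(1+|\xi|)|\nabla_\xi a_0|\le C_j(1+|\xi|)^{\ell-1}.
\]
The data are smooth and compatible. By \cite[Ch.~VI, Theorem 4.1]{LSU}, such a problem has a solution $u\in C^{2+\beta,1+\beta/2}(\overline Q_T)$ for some $\beta>0$.

\section{A priori estimates}\label{apr}
Let $u$ solve \eqref{regp}. We use the notation of Section \ref{aux} with $v=u(\cdot,t)$. All constants are independent of $j$. Testing with $u$ gives
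\begin{equation}\label{en}
\sup_t\|u\|_2^2+\int_{Q_T}H\le C .
\end{equation}
For smooth $\Phi(z,\xi)$ we have
\begin{equation}\label{chain}
\frac d{dt}\int\Phi(z,\nabla u)=\int\Phi_t(z,\nabla u)-\int u_t\div\Phi_\xi(z,\nabla u).
\end{equation}
To see this, integrate by parts in the difference quotient before passing to the limit.

\subsection{A priori estimates I: the case $d<1$}
\begin{Lem}\label{L4}
Let $0<d<1$, $d_0\le d\le\kappa\le2d$, $m=2+\frac\kappa{1-d}$, and $r=2+\kappa-2d$. Assume that $\|u_0\|_m\le C$ and that one of the following holds:
\begin{itemize}
\item[\rm(a)] $f$ is bounded in $L^2(0,T;W_0^{1,2}(\Omega))\cap L^1(0,T;L^m(\Omega))$;
\item[\rm(b)] $f$ is bounded in $L^2(Q_T)$, $p^-\ge2$, and $P:=\frac{Nm}{N+m}\le p^-$.
\end{itemize}
In \eqref{omega} take $k=0$ in case {\rm(a)} and $k=\ell$ in case {\rm(b)}. Then
\[
\sup_t\int\left(|u|^m+w^r\right)+\int_{Q_T}\left(w^{p+\kappa}+\omega\gamma|u_{xx}|^2\right)\le C .
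\]
\end{Lem}
\begin{proof}
Testing with $|u|^{m-2}u$ and using \eqref{basic}, we find
\[
Y:=1+\sup_t\int|u|^m+\int_{Q_T}|u|^{m-2}(1+H)\lesssim1+\int_{Q_T}|f||u|^{m-1}.
\]
In case (a) the right-hand side is $\lesssim Y^{1-1/m}$. In case (b) we have $1<P<N$ and $2m-2=(m-2+P)+\frac{mP}N$. H\"older's inequality and the Sobolev inequality for $|u|^{(m-2+P)/P}$ give
\[
\int_{Q_T}|u|^{2m-2}\lesssim\Big(\sup_t\int|u|^m\Big)^{P/N}\int_{Q_T}|u|^{m-2}|\nabla u|^P\le Y^{1+P/N},
\]
so the right-hand side is $\lesssim Y^{(N+P)/(2N)}$. In both cases $Y\le C$.

Let $\Phi(\xi)=\int_0^ws\,\omega(s)\,ds$. Then $\Phi_\xi=\omega\xi$ and $1+\Phi\approx1+w^r$. Since $p+2d+r-2=p+\kappa$, formula \eqref{chain} and Lemma \ref{L1} with $\zeta\equiv1$ give
\[
\frac d{dt}\int\Phi+c\int\omega\gamma|u_{xx}|^2\le C\int(1+H+w^{p+\kappa})+\Big|\int f\div(\omega\nabla u)\Big| .
\]
For $w\ge1$ we have $\omega\gamma\gtrsim w^{p+\kappa-2d-2}$. Hence, by Lemma \ref{L2},
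\begin{equation}\label{int}
\int w^{p+\kappa}\le\eta\int\omega\gamma|u_{xx}|^2+C_\eta\int|u|^{m-2}H+C .
\end{equation}
In case (a) the term with $f$ equals $|\int\omega\nabla f\cdot\nabla u|\lesssim\|\nabla f\|_2^2+\int(1+\Phi)$, because $2r-2\le r$. In case (b) it is at most $\eta\int\omega\gamma|u_{xx}|^2+C_\eta\|f\|_2^2$, by \eqref{og}. Choose $\eta$ small. Gronwall's lemma, \eqref{en} and the bound on $Y$ then control $\sup_t\int\Phi$ and $\int_{Q_T}\omega\gamma|u_{xx}|^2$. The remaining bound follows from \eqref{int}.
\end{proof}

\subsection{A priori estimates II: the time derivative and the case $p^->N$}
Let $E(t)=\int\big(\frac{w^p}p+\frac{aw^q}q+\frac{\epsilon w^\ell}\ell\big)$. By \eqref{chain},
\[
E'+\|u_t\|_2^2\le\int fu_t+C\int\left(w^p(1+|\ln w|)+w^q+|q_t|w^q|\ln w|\right).
\]
If $\kappa>d_0$, or if $\kappa=d_0>0$ and $q_t\equiv0$, it follows that
\begin{equation}\label{time}
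E'+\tfrac12\|u_t\|_2^2\le\tfrac12\|f\|_2^2+C\int(1+w^{p+\kappa}).
\end{equation}
For such $\kappa$, under the assumptions of Lemma \ref{L4}, we conclude that
\begin{equation}\label{all}
\|u_t\|_{2,Q_T}^2+\sup_t\int H+\int_{Q_T}w^{p+\kappa}\le C .
\end{equation}

\begin{Lem}\label{L5}
Let $p^->N$, $\max\{1,d_0\}<d<G(p^-)$, and let $f$ be bounded in $L^2(Q_T)$. Then $\|u\|_{\infty,Q_T}\le C$, and \eqref{all} holds with $\kappa=d$.
\end{Lem}
\begin{proof}
By Morrey's inequality, $\|u_0\|_\infty\le C$. Put $s=\frac{p^-(N+2)}N$ and $\theta=\frac{sN}{N+p^-}$, so that $1<\theta<s/2$. For $k\ge\|u_0\|_\infty$ let $\mu(k)=|\{z:u(z)>k\}|$ and $X=\|(u-k)_+\|_{s,Q_T}$. Test with $(u-k)_+$ and use the embedding
$\int_{Q_T}|v|^s\lesssim\big(\sup_t\int v^2\big)^{p^-/N}\int_{Q_T}|\nabla v|^{p^-}$. This gives
\[
X^\theta\lesssim\mu(k)+\mu(k)^{\frac12-\frac1s}X .
\]
Hence, for $h>k$,
\[
(h-k)^s\mu(h)\le X^s\lesssim\mu(k)^\beta,\qquad \beta=\min\Big\{\frac s\theta,\frac{s/2-1}{\theta-1}\Big\}>1 .
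\]
Stampacchia's iteration lemma yields $u\le C$. The same argument applies to $-u$. Now apply Lemma \ref{L3} at each time with $g=f-u_t$ and small $\eta$, and insert the result into \eqref{time}.
\end{proof}

\section{Existence and uniqueness of strong solutions}\label{ex}
\subsection{Proof of Theorems \ref{T1} and \ref{T3}}
We choose the parameters as follows.
\begin{itemize}
\item For Theorem \ref{T3}(i), use Lemma \ref{L4}(a) with $d=\frac{m-2}m$ and $\kappa=2d$. Then $r=2$.
\item For Theorem \ref{T3}(ii), use Lemma \ref{L4}(a) with $d=\kappa=\frac{m-2}{m-1}$.
\item Theorem \ref{T1} with $p^-<2$ follows from Theorem \ref{T3}(i) and the Sobolev embedding. Take $m=\frac{2N}{N-2}$ if $N\ge3$, and $m$ large if $N=2$.
\item For Theorem \ref{T1} with $2\le p^-\le N$, use Lemma \ref{L4}(b) with $\kappa=d$. If $p^-<N$, take $d=G(p^-)$, so that $m=(p^-)^*$ and $P=p^-$. If $p^-=N$, take $d<1$ close to $1$. In both cases $u_0\in W_0^{1,p^-}(\Omega)\subset L^m(\Omega)$.
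\item For Theorem \ref{T1} with $p^->N$, use Lemma \ref{L5} with $d$ close to $G(p^-)$.
\end{itemize}
In each case the solutions $u_j$ of \eqref{regp} satisfy \eqref{all} and are bounded in $L^m(Q_T)$ for some $m>2$. Except in Theorem \ref{T3}(ii), $\nabla u_j$ is also bounded in $L^\infty(0,T;L^2(\Omega))$. By Rellich's theorem in $Q_T$, along a subsequence,
\[
u_j\to u\ \text{ in }L^2(Q_T),\qquad u_{jt}\rightharpoonup u_t\ \text{ in }L^2(Q_T),\qquad \nabla u_j\rightharpoonup\nabla u\ \text{ in }L^{p^-}(Q_T).
\]
The limit satisfies the initial and boundary conditions.

For small $\eta>0$ and large $j$ we have $(a-\eta)_+|\xi|^{q-\eta}\le C+a_j|\xi|^{q_j}$, and similarly for the other integrands. Weak lower semicontinuity, followed by Fatou's lemma as $\eta\to0$, gives the asserted forms of \eqref{est}. In particular $u\in\mathcal W_{q(\cdot)}(Q_T)$, because $q\le p+\kappa$.

Let $A_j$ be the flux in \eqref{regp} and $A_0$ the flux in \eqref{main}. For $\phi\in C_c^\infty(Q_T)$ we have $A_j(z,\nabla\phi)\to A_0(z,\nabla\phi)$ uniformly. By monotonicity and \eqref{regp},
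\begin{equation}\label{minty}
\begin{split}
0&\le\lim_{j\to\infty}\int_{Q_T}\big(A_j(z,\nabla u_j)-A_j(z,\nabla\phi)\big)\cdot\nabla(u_j-\phi)\\
&=\int_{Q_T}\big((f-u_t)(u-\phi)-A_0(z,\nabla\phi)\cdot\nabla(u-\phi)\big).
\end{split}
\end{equation}
By density, the last integral is nonnegative for all $\phi\in\mathcal W_{q(\cdot)}(Q_T)$. Taking $\phi=u\pm\lambda\psi$, dividing by $\lambda$ and letting $\lambda\downarrow0$, we obtain \eqref{def}. Uniqueness follows by testing with the difference of two solutions on $\Omega\times(0,t)$.

It remains to prove the last assertion of Theorem \ref{T3}(i). The limit in \eqref{minty} is arbitrarily small when $\phi$ is close to $u$. The fluxes $A_j$ are strictly monotone on bounded sets uniformly in $j$, so $\nabla u_j\to\nabla u$ in measure. The fields $V_j=w_j^{(p_j-2)/2}\nabla u_j$ satisfy
\[
|V_j|^2+|\nabla V_j|^2\lesssim\gamma_j|(u_j)_{xx}|^2+1+w_j^{p_j+\kappa}.
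\]
Here $\omega\equiv1$, so by Lemma \ref{L4} they are bounded in $L^2(0,T;W^{1,2}(\Omega))^N$. Their limit is $|\nabla u|^{(p-2)/2}\nabla u$. \qed

\subsection{Proof of Corollary \ref{C}}
Let $X=L^{p^-}(Q_T)$. Since $2(\sigma-1)\le p^-$, the map $v\mapsto F(\cdot,v)$ is bounded and continuous from $X$ to $L^2(Q_T)$. Let $\mathcal Sv$ be the strong solution with right-hand side $F(\cdot,v)$. By \eqref{est}, $\mathcal S$ maps bounded sets of $X$ to sets bounded in $W^{1,2}(Q_T)\cap L^\infty(0,T;W_0^{1,p^-}(\Omega))$, and these are relatively compact in $X$. By monotonicity, the solution depends continuously in $L^2(Q_T)$ on the right-hand side. Thus $\mathcal S:X\to X$ is compact and continuous.

If $v=\lambda\mathcal Sv$ with $\lambda\in[0,1]$, test the equation for $u=\mathcal Sv$ with $u$. The inequality $|u|^\sigma\le1+\eta|u|^{p^-}+C_\eta u^2$, Poincar\'e's inequality and Gronwall's lemma bound $u$ in $X$ independently of $\lambda$. Schaefer's theorem gives a fixed point. If $b\le0$ or $\sigma\equiv2$, then $(F(z,u)-F(z,v))(u-v)\le\|b\|_\infty(u-v)^2$, and uniqueness follows from Gronwall's lemma. \qed

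\section{Optimality of the gap. Proof of Theorem \ref{T2}}\label{opt}
From now on $p,q$ are constants, $d=q-p>G(p)$, and $F\equiv0$.

\begin{Lem}\label{L6}
Let $u$ be a solution. Let $\chi\ge0$ be a Lipschitz function with compact support in $\Omega$ such that $a\nabla\chi=0$ a.e.\ in $\Omega\times(t_1,t_2)$. Then
\[
\|(\chi-u(t_2))_+\|_2^2+2\int_{t_1}^{t_2}\!\!\int_{\{u<\chi\}}a|\nabla u|^q\le\|(\chi-u(t_1))_+\|_2^2+2(t_2-t_1)\|\nabla\chi\|_p^p .
\]
In particular, $u\ge0$ if $u_0\ge0$.
\end{Lem}
\begin{proof}
Take $\psi=-(\chi-u)_+\mathbf 1_{(t_1,t_2)}$ in \eqref{def} and use $|\nabla u|^p-|\nabla u|^{p-1}|\nabla\chi|\ge-|\nabla\chi|^p$. The last assertion is the case $\chi=0$.
\end{proof}

\subsection{The case $p\le N$}
Put $s=\max\{2,p\}$. We shall choose first $\beta>0$ and then a small $\varepsilon>0$. Let $k=p$ if $p\ge2$, and $k=p+\varepsilon<\min\{2,q\}$ if $p<2$. Write $y=(y',y_N)$ and $B^+=B_7(0)\cap\{y_N>0\}$.

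\textbf{Step 1: one cell.} Take a compact set $S\subset\{|y'|\le\frac1{16}\}$ containing $0$ and a probability measure $\mu$ on $S$ such that, with $\rho=\dist(\cdot,S)$,
\[
\mu(B_h(y'))\lesssim h^{N-k},\qquad |\{y':\rho(y')<h\}|\lesssim h^{k-1}\qquad(0<h<14).
\]
A product of $N-1$ self-similar Cantor sets of dimension $\frac{N-k}{N-1}$ will do, or a point if $k=N$. Fix a cut-off $\zeta$ between $B_5(0)$ and $B_7(0)$. For $0<\delta<\frac1{32}$ put
\[
a_\delta(y)=\big(\min\{y_N-\rho(y')-2\delta,\ 1-y_N\}\big)_+,\qquad \varphi_\delta(y)=\zeta(y)\min\Big\{1,\Big(\frac{2y_N}{\rho(y')+2\delta}-1\Big)_+\Big\}.
\]
The function $\varphi_\delta$ is Lipschitz with compact support in $B^+$. It equals $1$ on $\{a_\delta>0\}$ and on the convex set $D=\{|y'|<\frac34y_N,\ \frac14<y_N<4\}$. The gradient of its second factor is $O(1/y_N)$ and vanishes unless $y_N>\delta$ and $\rho<2y_N$. Hence
\[
J:=1+\int_{B^+}|\nabla\varphi_\delta|^p\lesssim1+\int_\delta^7h^{k-1-p}dh\lesssim\begin{cases}\ln(1/\delta),&p\ge2,\\ 1,&p<2.\end{cases}
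\]

Let $\mu_h$ be the convolution of $\mu$ with the uniform probability density on $\{|y'|<h/2\}$. Then $\mu_h\lesssim h^{1-k}$, and $\mu_h$ is supported in $\{\rho\le h/2\}$. Set
\[
V(h)=\int_{\mathbb R^{N-1}}v(y',h)\mu_h(y')\,dy',\qquad \langle v\rangle=4\int_{1/4}^{1/2}V(h)\,dh .
\]
Thus $\langle v\rangle$ is the mean of $v$ with respect to a bounded probability density on $D$. Let $\theta>k$ and $e=(1-d)_++2\varepsilon$. For $v\in W^{1,\theta}(B^+)\cap W^{1,q}(B^+)$ vanishing on $\{y_N=0\}$ we claim that
\begin{equation}\label{trace}
|\langle v\rangle|\lesssim\Big(\delta^{\theta-k}\int_{B^+}|\nabla v|^\theta\Big)^{1/\theta}+\Big(\delta^{-e}\int_{B^+}a_\delta|\nabla v|^q\Big)^{1/q}.
\end{equation}
By density we may take $v$ smooth. Then $V(0+)=0$ and $|V'(h)|\le2\int|\nabla v(y',h)|\mu_h\,dy'$. On $(0,8\delta)$, H\"older's inequality and $\int\mu_h^{\theta'}dy'\lesssim h^{(1-k)/(\theta-1)}$ give the first term. On $(8\delta,\frac12)$ we have $a_\delta(\cdot,h)\ge h/4$ on the support of $\mu_h$. H\"older's inequality gives the second term, because $\big(\int_\delta^1h^{-k/(q-1)}dh\big)^{q-1}\lesssim\delta^{-e}$.

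\textbf{Step 2: the data.} For $j\ge j_0$, with $j_0$ large, let
\[
R_j=2^{-j},\quad x_j=(30R_j,0,\dots,0),\quad \delta_j=R_j^\beta,\quad \lambda_j=R_j^{\varepsilon-N/s}.
\]
The half-balls $x_j+R_jB^+$ are disjoint and lie in $\Omega$. Let $B_*$ be the unit ball centered at $(0,\dots,0,2)$, and let $\psi$ be a cut-off between $\frac12B_*$ and $B_*$. Note that $\frac12B_*\subset D$ and $a_\delta=0$ on $B_*$. Put $\chi_j=\varphi_{\delta_j}$ if $p\ge2$, $\chi_j=\psi$ if $p<2$, and
\[
a(x)=\sum_jR_j\,a_{\delta_j}\Big(\frac{x-x_j}{R_j}\Big),\qquad u_0(x)=\sum_jR_j\lambda_j\,\chi_j\Big(\frac{x-x_j}{R_j}\Big).
\]
Then $a$ is Lipschitz, $a\nabla u_0=0$, and $\|\nabla u_0\|_s^s\lesssim\sum_jjR_j^{\varepsilon s}<\infty$. So \eqref{ass} holds.

Suppose that $u$ is a solution. Drop the index $j$ and let $\tau=R^2\lambda^{2-p}$. Since $p>\frac{2N}{N+2}$, $\tau\to0$ as $j\to\infty$. The function $U(y,t)=(R\lambda)^{-1}u(x_j+Ry,\tau t)\ge0$ satisfies
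\begin{equation}\label{resc}
U_t=\div\left(|\nabla U|^{p-2}\nabla U+\Lambda a_\delta|\nabla U|^{q-2}\nabla U\right)\ \text{ in }B^+\times(0,1),\qquad\Lambda=R\lambda^d,
\end{equation}
and $U(\cdot,0)=\chi_j$.

\textbf{Step 3: a lower bound.} Let $v=\min\{U,1\}$. We claim that, with $c>0$ independent of $j$,
\begin{equation}\label{lower}
\langle v(t)\rangle\ge c\quad\text{and}\quad\Lambda\int_{B^+}a_\delta|\nabla v(t)|^q\lesssim J\qquad\text{on a set of times of measure at least }c/J .
\end{equation}
If $p\ge2$, the rescaled Lemma \ref{L6} with $\chi=\varphi_\delta$ gives
\[
\int_D(1-v(t))^2+\Lambda\int_0^t\!\!\int_{B^+}a_\delta|\nabla v|^q\le2tJ .
\]
Then \eqref{lower} follows from Chebyshev's inequality on $(0,2c/J)$ with small $c$.

If $p<2$, Lemma \ref{L6} with $\chi=\psi$ shows that $U(t)\ge\frac12$ on at least half of $\frac12B_*$ for $t\le t_0$, where $t_0>0$ does not depend on $j$. We now use Moser's logarithmic argument. For $0<\eta<1$ test \eqref{resc} with
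\[
\varphi_\delta^p\,h(U),\qquad h(U)=(\min\{U,1\}+\eta)^{1-p}-(1+\eta)^{1-p}.
\]
We have $0\le h\le(v+\eta)^{1-p}\mathbf 1_{\{U<1\}}$ and $\int_0^\infty h\le\frac1{2-p}$. Young's inequality therefore gives
\[
\int_0^1\!\!\int_{B^+}\varphi_\delta^p\,\frac{|\nabla v|^p+\Lambda a_\delta|\nabla v|^q}{(v+\eta)^p}\lesssim1 .
\]
The integrand increases as $\eta\downarrow0$. So for at least half of the times in $(0,t_0)$ the inner integral is bounded uniformly in $\eta$ and $j$. At such times the second part of \eqref{lower} holds. The function $\big(-\ln(2v+2\eta)\big)_+$ vanishes on half of $\frac12B_*$, so it is bounded in $L^p(D)$ by Poincar\'e's inequality. By Jensen's inequality, $\langle v\rangle+\eta\ge\exp\langle\ln(v+\eta)\rangle\ge c$. This proves \eqref{lower}.

\textbf{Step 4: the contradiction.} Since $d>G(p)\ge s/N$, the condition
\begin{equation}\label{b1}
\beta(1-d)_+<\frac{Nd}s-1
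\end{equation}
holds for small $\beta>0$. Under \eqref{b1}, for small $\varepsilon$, we have $\Lambda\delta^e/J\to\infty$ as $j\to\infty$. Then \eqref{trace} and \eqref{lower} imply, for large $j$,
\begin{equation}\label{conc}
\int_{B^+}|\nabla U(t)|^\theta\gtrsim\delta^{k-\theta}\qquad\text{on a set of times of measure at least }c/J .
\end{equation}

If $p<2$, take $\theta=2$. On a set of times of positive measure,
\[
\|\nabla u\|_2^2\gtrsim R^N\lambda^2\delta^{k-2}=R^{2\varepsilon-\beta(2-p-\varepsilon)} .
\]
For small $\varepsilon$ this tends to infinity with $j$, so $u$ is not a strong solution.

If $p\ge2$, take $\theta=q$. Then
\[
\int_{Q_T}|\nabla u|^q\gtrsim J^{-1}\tau R^N\lambda^q\delta^{-d}=J^{-1}R^{\,N+2-(2+d)(N/p-\varepsilon)-\beta d}.
\]
For small $\varepsilon$ this tends to infinity, provided that
\begin{equation}\label{b2}
\beta d>N+2-(2+d)N/p .
\end{equation}
If $d\ge1$, every large $\beta$ satisfies \eqref{b1} and \eqref{b2}. If $d<1$, a suitable $\beta>0$ exists exactly when
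\[
d\Big(\frac{Nd}p-1\Big)>(1-d)\Big(N+2-\frac{(2+d)N}p\Big),
\]
that is, when $d\,\big(p(N+1)-N\big)>p(N+2)-2N$. This is the assumption $d>G(p)$. So $\nabla u\notin L^q(Q_T)$, a contradiction.

\subsection{The case $p>N$}
Put $Q=q-1$. By \eqref{Gbounds} and \eqref{Pi}, $d>1$ and $d(Q-N)>Q(Q-Nd)$. Let $r_0=\frac{Q-N}{p-N}>1$ and $\theta_0=\frac{p-N}{p-1}$. We can choose
\begin{equation}\label{par}
1<r<\min\{r_0,Q\},\quad \theta_0<\theta<1\qquad\text{with}\qquad (Q-r)\theta<(Q-N)\Big(1-\frac1Q\Big).
\end{equation}
Indeed, the last inequality is trivial for $r=Q$. For $r=r_0$ and $\theta=\theta_0$, substituting $p-1=Q-d$ turns it into $Q(Q-Nd)<d(Q-N)$.

\textbf{Step 1: the data.} Let $L_j=2^{-j^2}$, so that $L_{j+i}=L_j^{1+o(1)}$ for fixed $i$. We consider $j\ge j_0$ with $j_0$ large. In the interval $[L_j,L_j+L_j^r]$ carry out the symmetric Cantor construction with ratio $2^{-1/\theta}$. Stop at the first step $n_j\lesssim j^2$ at which the intervals have length at most $L_j^Q$, and call their union $K_j$. Put
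\[
\alpha_0=\dist\Big(\cdot\,,\ (-\infty,0]\cup\bigcup_{j\ge j_0}K_j\cup[L_{j_0-1},\infty)\Big),\qquad t_{j_0}=0,\quad t_{j+1}=t_j+L_j^Q .
\]
We may assume $t_\infty=\lim t_j<T$. Define
\[
\alpha(s,t)=\max\big\{\alpha_0(s),\ \min\{t-t_j,t_{j+1}-t\}-\dist(s,K_{j+1})\big\}\qquad(t_j\le t\le t_{j+1}),
\]
and $\alpha=\alpha_0$ for $t\ge t_\infty$. The coefficient
\[
a(x,t)=(\alpha(x_N,t)-|x'|)_+
\]
is Lipschitz. It is positive on the double cones
\[
D_j=\{x:\ \max K_{j+1}<x_N<L_j,\ |x'|<\alpha_0(x_N)\},\qquad |D_j|\approx L_j^N .
\]
For $t_j<t<t_{j+1}$, both $D_j$ and $D_{j+1}$ lie in the connected set
\[
\mathcal C_t=\{x:\ \max K_{j+2}<x_N<L_j,\ a(x,t)>0\}.
\]
Take $0\le u_0\in C_c^\infty(\Omega)$ with $u_0=1$ on $D_{j_0}$.

\textbf{Step 2: test functions.} We construct Lipschitz functions $0\le\varphi_j\le1$ with compact support in $\Omega$ such that, for $t_j<t<t_{j+1}$ and some fixed $\nu>0$,
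\begin{equation}\label{phi}
a\nabla\varphi_j=0,\qquad \varphi_j=1\text{ on }\mathcal C_t,\qquad
\big|\{\varphi_j\ne0\}\setminus(D_j\cup D_{j+1})\big|+2L_j^Q\|\nabla\varphi_j\|_p^p\le L_j^{N+\nu}.
\end{equation}
Let $\mu_i$ be the normalized Lebesgue measure on $K_i$, and
\[
\psi_i(x)=\frac12\int_{-1}^1\mu_i\big((-\infty,x_N+s|x'|)\big)\,ds .
\]
With $y=|x'|$ we have $|\nabla\psi_i|\le y^{-1}\mu_i([x_N-y,x_N+y])$. The last measure is $\lesssim\min\{1,(y/L_i^r)^\theta\}$, and its integral in $x_N$ is $2y$. Since $\theta(p-1)>p-N>0$,
\[
\int_{\mathbb R^N}|\nabla\psi_i|^p\lesssim\int_0^\infty y^{N-1-p}\min\{1,(y/L_i^r)^{\theta(p-1)}\}\,dy\lesssim L_i^{r(N-p)}.
\]
Put $h=L_j^{Q/p}$, noting that $Q>p$, and
\[
\varphi_j=(\psi_{j+2}-\psi_j)\,\min\Big\{1,\Big(2-\frac{|x'|-\alpha_0(x_N)}h\Big)_+\Big\}.
\]
For $t_j<t<t_{j+1}$ we have $\alpha\le\dist(\cdot,K_j\cup K_{j+2})$ and $\alpha\le\alpha_0+h$. So on $\{a(\cdot,t)>0\}$ the function $\varphi_j$ equals $(\mu_{j+2}-\mu_j)((-\infty,x_N))$ and is locally constant. This gives the first two properties.

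If $\varphi_j(x)\ne0$, then $\dist(x_N,[L_{j+2},2L_j])\le|x'|<\alpha_0(x_N)+2h$. This forces $L_{j+2}/4\le x_N\le L_{j-1}$. The set $\{\varphi_j\ne0\}\setminus(D_j\cup D_{j+1})$ thus has two parts. One lies in the layer $\alpha_0\le|x'|<\alpha_0+2h$ and has measure $\lesssim hL_{j-1}^{N-1}$. The other lies in $\{|x'|<\alpha_0\}$, over the convex hulls of $K_j$, $K_{j+1}$ and $K_{j+2}$, and has measure $\lesssim L_j^{rN}$. Moreover, since $h^p=L_j^Q$,
\[
L_j^Q\|\nabla\varphi_j\|_p^p\lesssim L_j^QL_{j+2}^{r(N-p)}+hL_{j-1}^{N-1}.
\]
The exponents $N-1+Q/p$, $rN$ and $Q-r(p-N)$ all exceed $N$. This proves \eqref{phi}.

\textbf{Step 3: oscillation on $\mathcal C_t$.} Let $t$ lie in the middle third of $(t_j,t_{j+1})$. We claim that for $v\in W^{1,q}(\Omega)$
\begin{equation}\label{osc}
\Big(\osc_{\mathcal C_t}v\Big)^q\lesssim L_j^{Q-N}\int_{\mathcal C_t}a|\nabla v|^q .
\end{equation}
First we show that $\int_\Gamma a^{-N/Q}\lesssim L_j^{1-N/Q}$ for every segment $\Gamma\subset\mathcal C_t$ which lies on the $x_N$-axis or on a ray issuing orthogonally from it. For the rays this is clear, because $N<Q$. On the axis, a component of $\{\alpha_0>0\}$ of length $l$ contributes $\lesssim l^{1-N/Q}$. On $K_{j+1}$ we have $\alpha\ge L_j^Q/3\ge L^Q$, where $L=L_{j+1}$. With $n=n_{j+1}$, the convex hull of $K_{j+1}$ therefore contributes
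\[
\lesssim\sum_{i=0}^n2^i\big(L^r2^{-i/\theta}\big)^{1-N/Q}\lesssim j^2\max\big\{L^{r(1-N/Q)},\ L^{Q-N-(Q-r)\theta}\big\}\lesssim L^{1-N/Q},
\]
by \eqref{par}. This proves the bound for $\int_\Gamma a^{-N/Q}$.

Now choose consecutive points $y_i\in\Gamma$ with $|y_{i+1}-y_i|=a_i/8$, where $a_i=a(y_i,t)$. The balls $B_i=B_{a_i/4}(y_i)\subset\mathcal C_t$ cover $\Gamma$ and have bounded overlap, and $a\approx a_i$ on $B_i$. By the inequalities of Morrey and H\"older,
\[
\osc_\Gamma v\lesssim\sum_i\Big(a_i^{Q-N}\int_{B_i}a|\nabla v|^q\Big)^{1/q}\lesssim\Big(\sum_ia_i^{1-N/Q}\Big)^{Q/q}\Big(\int_{\mathcal C_t}a|\nabla v|^q\Big)^{1/q}.
\]
The last sum is $\lesssim\int_\Gamma a^{-N/Q}+L_j^{1-N/Q}$. Any two points of $\mathcal C_t$ are joined by three such segments, so \eqref{osc} follows.

\textbf{Step 4: blow-up.} Suppose that $u$ is a strong solution. Then $u\ge0$. Put $m_{j_0}=1$ and $m_{j+1}=m_j-2^{-j/q}$, so that $m_j\ge\frac12$ if $j_0$ is large. We prove by induction that
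\begin{equation}\label{ind}
\int_{D_j}(m_j-u(t_j))_+^2\le L_{j+1}^N .
\end{equation}
This is clear for $j=j_0$. Assume \eqref{ind} and set $v=\min\{u,m_j\}$. Lemma \ref{L6} with $\chi=m_j\varphi_j$ and \eqref{phi} give
\[
\sup_{(t_j,t_{j+1})}\int_{D_j}(m_j-v)^2+\int_{t_j}^{t_{j+1}}\!\!\int_{\mathcal C_t}a|\nabla v|^q\lesssim L_{j+1}^N+|D_{j+1}|+L_j^{N+\nu}\lesssim2^{-4j}L_j^N .
\]
By \eqref{osc}, there is a set of times $t^*$ of positive measure in the middle third for which $\osc_{\mathcal C_{t^*}}v(t^*)\lesssim2^{-4j/q}$. Also, the mean of $m_j-v(t^*)$ over $D_j$ is $\lesssim2^{-2j}$. The constants do not depend on $j$ or $j_0$. Hence, for large $j_0$,
\begin{equation}\label{point}
u(\cdot,t^*)\ge m_{j+1}\quad\text{on }D_j\cup D_{j+1}.
\end{equation}
Apply Lemma \ref{L6} again, on $(t^*,t_{j+1})$ with $\chi=m_{j+1}\varphi_j$. By \eqref{point} and \eqref{phi},
\[
\int_{D_{j+1}}(m_{j+1}-u(t_{j+1}))_+^2\le L_j^{N+\nu}\le L_{j+2}^N .
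\]
This completes the induction.

By \eqref{point}, $u(\cdot,t^*)\ge\frac12$ at points within distance $L_j$ of $\partial\Omega$, where $u$ vanishes. Morrey's inequality gives $\|\nabla u(t^*)\|_p^p\gtrsim L_j^{N-p}$ on a set of times of positive measure, for every $j\ge j_0$. Thus $\nabla u\notin L^\infty(0,T;L^p(\Omega))$, a contradiction. Theorem \ref{T2} is proved. \qed

\end{document}
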